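# Coarse-mesh stretching decides the robustness of multigrid with alternating line relaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Galerkin multigrid V-cycle with full coarsening and alternating line or plane relaxation on stretched tensor-product meshes. This is the standard method when the direction of strong coupling varies across the domain, whereas its convergence theory has been confined to one fixed strong direction. We ask for which meshes the method is robust. The answer involves a single number $\Gamma$: the largest ratio of neighbouring steps on any multigrid level, with the longer step truncated at the distance to the boundary. In every dimension we prove that the convergence factor is at most $1-c\Gamma^{-p}$, independently of the number of levels, the cell aspect ratios, and the anisotropy and reaction parameters. Geometric, power-law, Chebyshev and hyperbolic-tangent boundary stretchings all have $\Gamma\le 8$. Conversely, among meshes whose finest level has a bounded ratio of neighbouring steps, robustness forces $\Gamma$ to be bounded. Finally, on a piecewise uniform mesh with step ratio $m$, the convergence factor for the Poisson equation is $1-O(1/m)$, and overlapping strips of fixed width do not change this.

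## 1 Introduction

We consider the diffusion–reaction problem

$$-\nabla\cdot\big(D^{1/2}\alpha(x)D^{1/2}\nabla u\big)+\sigma\alpha_0(x)u=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega, \tag{1}$$

on a box $\Omega\subset\mathbb R^d$, $d\ge2$. Here $D=\operatorname{diag}(\epsilon_1,\dots,\epsilon_d)>0$ and $\sigma\ge0$ are arbitrary, while $\alpha$ and $\alpha_0$ are of unit size. Our interest is in tensor-product meshes stretched in several directions at once, as used to resolve wall layers and edge singularities. On such meshes even the Poisson equation becomes strongly anisotropic after discretization, and the direction of strong coupling changes from one part of the domain to another.

The classical multigrid remedy keeps full coarsening and relaxes whole grid lines, in each coordinate direction in turn [4, 16]. In three dimensions lines are replaced by planes, which are usually solved inexactly by a two-dimensional cycle [10, 15]. In two dimensions this is the most common choice for multiply stretched meshes, and it performs well in experiments [2]. Its justification comes from Fourier analysis with frozen coefficients, which cannot see how the mesh varies.

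Rigorous results concern more restricted situations. For a fixed strong direction on unstretched meshes, robust convergence was proved by Stevenson [14], Neuss [11], Bramble and Zhang [6], and Reusken and Soemers [13]. Wu, Chen, Xie and Xu [17] avoid regularity assumptions and obtain a nearly uniform bound for full coarsening. The closest work on graded meshes is that of Chen, Nochetto, Otárola and Salgado [8]. They treat a weighted problem on meshes with power-law grading in one direction, and their bound depends on the number of levels. Uniform bounds are also known for other algorithms, including semicoarsening with line relaxation [3, 7] and Beuchler's method [1] for a particular degenerate operator whose strong direction switches. On the negative side, Gaspar, Lisbona and Clavero [9] observed numerically that classical multigrid fails for singularly perturbed problems on Shishkin meshes, and they restored convergence by changing the restriction. As far as we know, it has remained open whether the V-cycle with alternating relaxation converges uniformly on meshes stretched in several directions, and which property of the mesh is responsible.

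We answer both questions for the Galerkin V-cycle. The relevant quantity is a stretching constant $\Gamma$ that measures the ratio of neighbouring steps on *all* levels of the hierarchy, away from the boundary. Bounded $\Gamma$ implies uniform convergence, in any dimension and with one smoothing sweep. This covers the usual smooth boundary stretchings, uniformly in their strength. If neighbouring steps on the finest mesh are comparable, then bounded $\Gamma$ is also necessary. In particular, smoothness of the finest mesh does not suffice.

Our convergence proof uses the subspace correction framework of [5, 18] and a splitting by scales of the kind familiar from multilevel approximation theory [12]. The main step is to split the error by *physical* length scale, and then to let each piece enter the hierarchy at a level that varies with position. This treats all directions of strong coupling together. The negative results come from exhibiting an error component on which every line correction has little effect.

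Section 2 describes the problem and the algorithm. Section 3 states the results, Section 4 applies them to common meshes, and Section 5 concludes. The longer proofs are collected in Appendices A and B.

## 2 Preliminaries

### 2.1 Model problems

Let $\Omega=\prod_{k=1}^d(0,L_k)$. Write $\delta(x_k)=\min(x_k,L_k-x_k)$ and $\delta(x)=\min_k\delta(x_k)$. We assume that $\alpha$ is symmetric and locally Lipschitz, that $\alpha_0$ is measurable, and that for some $\beta\ge1$,

$$\beta^{-1}I\le\alpha\le\beta I,\qquad \beta^{-1}\le\alpha_0\le\beta,\qquad \delta(x_k)\,|\partial_k\alpha_{kl}|\le\beta\quad(1\le k,l\le d). \tag{2}$$

Every uniformly positive Lipschitz tensor $\alpha$ satisfies (2) for some $\beta$. Curvilinear meshes obtained from a fixed smooth mapping of the box are therefore included. The bilinear form of (1) is $a(\cdot,\cdot)$, its energy norm is $\|\cdot\|_a$, and $\|\cdot\|$ is the $L^2$ norm.

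### 2.2 Mesh hierarchy

A one-dimensional mesh $X$ consists of nodes $0=x_0<\dots<x_n=L$ with $n=2^J$. For $1\le j\le J$, its level-$j$ mesh retains the nodes whose index is divisible by $2^{J-j}$. We call the intervals between consecutive nodes *steps*.

The mesh of $\Omega$ is a product $X^1\times\dots\times X^d$ with a common $n$. Let $V_j$ be the space of continuous piecewise multilinear functions on level $j$ that vanish on $\partial\Omega$, with nodal basis $\{\varphi_z\}$. Problem (1) is discretized in $V_J$. Interpolation is the inclusion $V_{j-1}\subset V_j$, restriction is its transpose, and the coarse operators are the Galerkin operators.

### 2.3 Alternating line and plane relaxation

A level-$j$ *slab* is the span of all level-$j$ basis functions whose nodes share the value of one coordinate. Slabs are grid lines when $d=2$ and grid planes when $d=3$. Relaxing a slab $W$ multiplies the error by $I-P_W$, where $P_W$ is the $a$-orthogonal projection onto $W$.

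A sweep $S_j$ relaxes each level-$j$ slab of each direction once, in any order. Alternating lexicographic and alternating zebra relaxation are both of this form. The V-cycle uses one sweep before the coarse-grid correction and the reversed sweep after it. Its error propagator and convergence factor are

$$E=S^*S,\qquad S=S_1S_2\cdots S_J,\qquad \rho=\|E\|_a=\|S\|_a^2,$$

where $S^*$ is the $a$-adjoint. The sweep $S_1$ is an exact solve, because $V_1$ is one-dimensional.

## 3 Convergence theory for stretched meshes

### 3.1 The stretching constant

For an interior level-$j$ node $z$ of a one-dimensional mesh, let $h^-(z)\le h^+(z)$ be the lengths of the shorter and the longer of its two level-$j$ steps.

**Definition 1 (Stretching constant).** Set

$$\Gamma_j(X)=\max_z\frac{\min\{h^+(z),\delta(z)\}}{h^-(z)},\qquad \Gamma(X)=\max_{1\le j\le J}\Gamma_j(X),$$

where $z$ runs over the interior level-$j$ nodes. For a product mesh, $\Gamma=\max_k\Gamma(X^k)$.

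We have $\Gamma\ge1$, with equality for uniform meshes, and $\Gamma(X)$ can be computed in $O(n)$ operations. The truncation by $\delta$ permits arbitrarily fast growth of the steps away from the boundary. The definition should be compared with the usual smoothness requirement, which involves only the finest level.

**Definition 2 ($q$-smoothness).** A mesh is *$q$-smooth* if $h^+(z)\le q\,h^-(z)$ at all interior nodes of level $J$.

### 3.2 Meshes with bounded stretching constant

**Theorem 3 (Uniform convergence).** There are an absolute constant $p$ and a constant $c=c(d,\beta)>0$ such that, on every tensor-product mesh and for all $D$ and $\sigma$,

$$\rho\le1-c\,\Gamma^{-p}.$$

**Corollary 4 (Linear cost).** For $d\ge3$, replace each slab solve by one cycle of the $(d-1)$-dimensional method for the slab problem with $\alpha=I$, $\alpha_0=1$, damped by $\beta^{-1}$. The resulting recursive cycle solves only tridiagonal systems, costs $O(n^d)$ operations, and satisfies $\rho\le1-c'(d,\beta)\,\Gamma^{-(d-1)p}$.

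Both results are proved in Appendix A. Neither requires $q$-smoothness or any relation between the meshes in different directions.

### 3.3 Meshes with unbounded stretching constant

For the converse it is enough to stretch one direction. The results of this subsection and the next are proved in Appendix B.

**Theorem 5 (Stretching on any level slows the cycle).** Let $X$ be $q$-smooth and let $Y$ be the uniform mesh of $(0,1)$ with the same $n$. For every $1\le j\le J$ there is an $\epsilon>0$ such that the V-cycle for $-u_{xx}-\epsilon u_{yy}$ on $X\times Y$, with $s$ pre- and post-smoothing sweeps, satisfies

$$1-\rho\le400\,sq\,\big(\Gamma_j(X)^{-1/2}+2^{-j}\big).$$

After rescaling $y$, this is a statement about the Poisson equation on a rectangle. Together with Theorem 3 it gives the following criterion.

**Corollary 6 (Characterization of robustness).** Let $\mathcal M$ be a family of $q$-smooth meshes, with $q$ fixed. The following are equivalent.

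1. $\sup_{X\in\mathcal M}\Gamma(X)<\infty$.
2. For each $d$ and $\beta$, the factor $\rho$ is bounded away from one, uniformly over all problems (1)–(2) and all products of meshes that are uniform or belong to $\mathcal M$.
3. For $-u_{xx}-\epsilon u_{yy}$ on $X\times Y$ with $Y$ uniform, $\rho$ is bounded away from one, uniformly in $X\in\mathcal M$ and $\epsilon>0$.

### 3.4 Overlapping strips on piecewise uniform meshes

Meshes of Shishkin type are not $q$-smooth uniformly in their step ratio. On these meshes the failure occurs for the Poisson equation on the unit square, and it persists for stronger smoothers.

**Theorem 7 (Piecewise uniform meshes).** Let $m\ge2$ be an integer and $n\ge m^2$. Let $X$ be the mesh of $(0,1)$ with $n/2$ steps of length $h$ followed by $n/2$ steps of length $mh$. Consider $-\Delta$ on $X\times X$. Let a sweep relax strips of at most $\ell$ consecutive grid lines, with each line in at most $\ell$ strips, and use $s$ pre- and post-smoothing sweeps. Then, for an absolute constant $C$,

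$$1-\rho\le C\,s\ell^2/m.$$

The case $\ell=1$ is alternating line relaxation. This mesh has $\Gamma=m$, so Theorem 3 cannot hold with $p<1$. Moreover, for fixed $s$, a rate independent of $m$ requires strips of width at least of order $m^{1/2}$, even when they overlap maximally.

## 4 Results for common stretchings

Meshes are often generated as $x_i=\Phi(i/n)$ with $\Phi$ increasing. All steps of a given level then carry the same integral of $1/\eta$, where $\eta=\Phi'\circ\Phi^{-1}$.

**Proposition 8.** If $\eta$ is positive and $C^1$ on $(0,L)$, and $\delta\,|\eta'|\le b\,\eta$, then $\Gamma(X)\le2^{2b+1}$ for every $n$.

*Proof.* Fix a level and an interior node $z$. If $h^-\ge\delta(z)/2$, the ratio in Definition 1 is at most 2. Otherwise, note that $2^{-b}\le\eta(x)/\eta(z)\le2^b$ for $|x-z|\le\delta(z)/2$. Equating the integrals of $1/\eta$ over the two steps at $z$ gives $2^{-b}\min\{h^+,\delta(z)/2\}\le2^bh^-$. ∎

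The following stretchings of $(0,1)$ satisfy the hypothesis with $b=1$.

| Stretching | $\Phi(\xi)$ | $\eta(x)$, up to a factor |
|---|---|---|
| Geometric, $c>0$ | $(e^{c\xi}-1)/(e^c-1)$ | $x+(e^c-1)^{-1}$ |
| Power law, $c\ge1$ | $\xi^c$ | $x^{1-1/c}$ |
| Chebyshev | $(1-\cos\pi\xi)/2$ | $\sqrt{x(1-x)}$ |
| Hyperbolic tangent, $c>0$ | $\frac12+\frac{\tanh(c(2\xi-1))}{2\tanh c}$ | $(x+\tau)(1+\tau-x)$, where $\tau=\frac{\coth c-1}{2}$ |

Thus $\Gamma\le8$ for any product of these meshes, and Theorem 3 gives a rate independent of $n$ and $c$.

Now use the hyperbolic tangent to cluster nodes at the centre instead, as in [2]. That is, let $\Phi(\xi)=\tanh(2c\xi)/(2\tanh c)$ for $\xi\le\frac12$, and $\Phi(1-\xi)=1-\Phi(\xi)$. Take $c\ge2$ and $n\ge4c$. Since $|(\log\Phi')'|\le4c$, the mesh is $q$-smooth with $q=e^{4c/n}\le e$. However, the node $\Phi(\frac12-2^{-j})$ shows that, for $j\ge2$,

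$$\Gamma_j\ge\frac{\cosh c}{\cosh(c-4c2^{-j})}\ge\tfrac12e^{4c2^{-j}}.$$

Apply Theorem 5 with the largest $j$ such that $2^j\le2c/\log c$. For a suitable $\epsilon$ it gives $1-\rho=O(\log c/c)$. The deterioration is slow, but it persists as $n\to\infty$, when neighbouring steps of the finest mesh become almost equal.

## 5 Conclusions

The V-cycle with full coarsening and alternating line or plane relaxation converges uniformly on tensor-product meshes with bounded stretching constant. For $q$-smooth meshes this condition is also necessary. The method is therefore robust for the standard smooth boundary stretchings, while it is not robust for exponential clustering in the interior or for large jumps in the step size.

We have not optimized the constants or the exponent $p$. Without $q$-smoothness we prove sufficiency and the counterexample of Theorem 7, but not a full characterization. W-cycles and Neumann boundary conditions are also left open.

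## References

1. S. Beuchler, Multigrid solver for the inner problem in domain decomposition methods for $p$-FEM, *SIAM J. Numer. Anal.* 40 (2002).
2. T. Bewley, A. Mashayek, D. Cavaglieri, P. Luchini, Tweed and wireframe: accelerated relaxation algorithms for multigrid solution of elliptic PDEs on stretched structured grids, arXiv:2110.08389.
3. S. Börm, R. Hiptmair, Analysis of tensor product multigrid, *Numer. Algorithms* 26 (2001).
4. A. Brandt, Multi-level adaptive solutions to boundary-value problems, *Math. Comp.* 31 (1977).
5. J. H. Bramble, J. E. Pasciak, J. Wang, J. Xu, Convergence estimates for multigrid algorithms without regularity assumptions, *Math. Comp.* 57 (1991).
6. J. H. Bramble, X. Zhang, Uniform convergence of the multigrid V-cycle for an anisotropic problem, *Math. Comp.* 70 (2001).
7. T. Apel, J. Schöberl, Multigrid methods for anisotropic edge refinement, *SIAM J. Numer. Anal.* 40 (2002).
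8. L. Chen, R. H. Nochetto, E. Otárola, A. J. Salgado, Multilevel methods for nonuniformly elliptic operators, arXiv:1403.4278.
9. F. Gaspar, F. Lisbona, C. Clavero, Multigrid methods and finite difference schemes for 2D singularly perturbed problems, in *Numerical Analysis and Its Applications*, Springer, 2001.
10. I. M. Llorente, N. D. Melson, Behavior of plane relaxation methods as multigrid smoothers, *Electron. Trans. Numer. Anal.* 10 (2000).
11. N. Neuss, V-cycle convergence with unsymmetric smoothers and application to an anisotropic model problem, *SIAM J. Numer. Anal.* 35 (1998).
12. P. Oswald, *Multilevel Finite Element Approximation*, Teubner, 1994.
13. A. Reusken, M. Soemers, On the robustness of a multigrid method for anisotropic reaction-diffusion problems, *Computing* 80 (2007).
14. R. Stevenson, Robustness of multi-grid applied to anisotropic equations on convex domains and on domains with re-entrant corners, *Numer. Math.* 66 (1993).
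15. C.-A. Thole, U. Trottenberg, Basic smoothing procedures for the multigrid treatment of elliptic 3D operators, *Appl. Math. Comput.* 19 (1986).
16. U. Trottenberg, C. W. Oosterlee, A. Schüller, *Multigrid*, Academic Press, 2001.
17. Y. Wu, L. Chen, X. Xie, J. Xu, Convergence analysis of V-cycle multigrid methods for anisotropic elliptic equations, *IMA J. Numer. Anal.* 32 (2012).
18. J. Xu, Iterative methods by space decomposition and subspace correction, *SIAM Rev.* 34 (1992).
19. L. T. Zikatanov, Two-sided bounds on the convergence rate of two-level methods, *Numer. Linear Algebra Appl.* 15 (2008).

## Appendix A. Derivation of the convergence results

### A.1 Rescaling and notation

Replacing $x_k$ by $x_k/\sqrt{\epsilon_k}$ multiplies $a$ by a constant and preserves $\Gamma$ and (2). We may therefore take $D=I$, so that $\|v\|_a^2$ is within a factor $\beta$ of $\|\nabla v\|^2+\sigma\|v\|^2$.

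In this appendix, $A\lesssim B$ means $A\le C\Gamma^pB$, where $C=C(d,\beta)$ and $p$ is absolute. Both may change from line to line. We use Definition 1 in the following form: if two steps of the same level, with lengths $h$ and $h'$, meet at $z$, then

$$\min\{h',\delta(z)\}\le\Gamma h. \tag{A1}$$

For an interior level-$j$ node $z=(z_1,\dots,z_d)$, put $h_k^\pm=h^\pm(z_k)$ and

$$\mu_k=\tfrac12(h_k^-+h_k^+),\quad \nu_k=\frac1{h_k^-h_k^+},\quad \mu_z=\prod_k\mu_k=\int\varphi_z,\quad \nu_z=\min_k\nu_k,\quad H_z=\max_kh_k^+.$$

Then $\nu_z\ge H_z^{-2}$, and the one-dimensional hat function at $z_k$ satisfies $\|\varphi_{z_k}'\|^2=2\mu_k\nu_k$. Let $H_j(x)$ be the longest side of the level-$j$ cell containing $x$. For $v\in V_j$ define

$$|v|_j^2=\sum_z\mu_z\nu_zv(z)^2 .$$

Cellwise mass lumping gives, with constants depending only on $d$,

$$\|v\|^2\asymp\sum_z\mu_zv(z)^2,\qquad \|\partial_kv\|^2\asymp\sum_{e=[z,z']}\frac{\mu_e}{|e|}\big(v(z)-v(z')\big)^2,\qquad \sum_z\frac{\mu_z}{H_z^2}v(z)^2\le C\|v/H_j\|^2. \tag{A2}$$

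In the middle sum, $e$ runs over the edges of interior grid lines in direction $k$, and $\mu_e=\prod_{l\ne k}\mu_l$. We also use, here and in Appendix B, that a linear function on an interval $I$ with endpoint $z$ satisfies

$$v(z)^2\le\frac4{|I|}\int_Iv^2. \tag{A3}$$

### A.2 Auxiliary results

The first lemma identifies the norm that governs alternating relaxation.

**Lemma 9 (Slab splitting).**

(a) If $r$ lies in a level-$j$ slab, then $|r|_j\lesssim\|r\|_a$.

(b) Every $v\in V_j$ is a sum $\sum_Wv_W$ over the level-$j$ slabs, with $v_W\in W$ and $\sum_W\|v_W\|_a^2\lesssim\|v\|_a^2+|v|_j^2$.

(c) Every $v\in V_j$ satisfies $|v|_j\lesssim\|v/H_j\|+\|\nabla v\|$.

*Proof.* (a) Write $r=\varphi_{z_k}(x_k)g$ with $g$ independent of $x_k$. Then

$$\|\partial_kr\|^2=2\mu_k\nu_k\|g\|^2\asymp\sum_z\mu_z\nu_kr(z)^2\ge|r|_j^2.$$

(b) Assign each interior node $z$ to the smallest direction $k$ with $\nu_k=\nu_z$, and thereby to the slab $\{x_k=z_k\}$. Let $v_W$ be the sum of $v(z)\varphi_z$ over the nodes assigned to $W$. The $L^2$ terms are controlled by (A2).

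For the gradient terms, consider an edge $e=[z,z']$ in direction $l$. If one endpoint is on the boundary, or both are assigned to the same slab, then $e$ contributes the same amount in (A2) to the pieces $v_W$ as to $v$.

Otherwise, at least one endpoint is assigned to direction $l$. Indeed, $z$ and $z'$ have the same $z_k$ and $\nu_k$ for $k\ne l$, so if neither chose direction $l$ they would choose the same slab. Say $z$ is assigned to direction $l$. Then $\mu_e/|e|\le2\mu_z\nu_z$, and the contribution of $e$ is

$$\frac{\mu_e}{|e|}\big(v(z)^2+v(z')^2\big)\le6\mu_z\nu_zv(z)^2+2\frac{\mu_e}{|e|}\big(v(z)-v(z')\big)^2 .$$

Summing over the edges proves (b).

(c) If $h_k^+\le\Gamma h_k^-$ for all $k$, then $\nu_z\le\Gamma H_z^{-2}$. Such nodes are covered by (A2).

At any other node there is a $k$ with $\delta(z_k)\le\Gamma h_k^-$, by (A1). Let $I$ be the shorter step at $z_k$, so that $\delta(x_k)\le(1+\Gamma)h_k^-$ on $I$. By (A3), integrating along the grid line through $z$ in direction $k$,

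$$\mu_z\nu_zv(z)^2\le\frac{\mu_z}{\mu_k}\,\frac{v(z)^2}{h_k^-}\le4(1+\Gamma)^2\,\frac{\mu_z}{\mu_k}\int_I\frac{v^2}{\delta(x_k)^2}\,dx_k.$$

Each step of a grid line is used at most twice. Hardy's inequality $\int v^2/\delta^2\le4\int|v'|^2$ on each line, followed by (A2), shows that the total is $\lesssim\|\nabla v\|^2$. ∎

Next we split a function by physical scale, without reference to the mesh. Let $t_0=\min\{\sigma^{-1/2},L_1,\dots,L_d\}$. From now on $t$ runs over $t_0,t_0/2,t_0/4,\dots$.

**Lemma 10 (Splitting by scale).** Every $u\in H^1_0(\Omega)$ can be written as $u=\sum_tF_t$ in $L^2$, where $F_t$ is smooth and supported in $\{x\in\Omega:\delta(x)\ge4t\}$, and the functions

$$G_t(x)=\sup_{|y-x|_\infty\le2t}\Big(t^{-1}|F_t(y)|+|\nabla F_t(y)|+t|\nabla^2F_t(y)|\Big)$$

satisfy $\sum_t\|G_t\|^2\lesssim\|u\|_a^2$.

*Proof.* Extend $u$ by zero. Let $\kappa$ be a smooth even function supported in $[-1,1]^d$ with integral one, and put $\kappa_t=t^{-d}\kappa(\cdot/t)$. Let $\chi:\mathbb R\to[0,1]$ be smooth, zero on $(-\infty,4]$ and one on $[5,\infty)$. Set

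$$\chi_t(x)=\prod_k\chi(x_k/t)\,\chi((L_k-x_k)/t),\qquad u_t=\chi_t\,(\kappa_t*u).$$

Define $F_{t_0}=u_{t_0}$, and $F_t=u_t-u_{2t}$ for $t<t_0$. The series telescopes, and $u_t\to u$ in $L^2$. Sobolev embedding on cubes of side $4t$ gives

$$\|G_t\|^2\lesssim\sum_{|\gamma|\le d+2}t^{2|\gamma|-2}\|\partial^\gamma F_t\|^2 .$$

For $t=t_0$ this is $\lesssim t_0^{-2}\|u\|^2\lesssim\|u\|_a^2$, by Poincaré's inequality. For $t<t_0$ write

$$F_t=\chi_t\,\big((\kappa_t-\kappa_{2t})*u\big)+(\chi_t-\chi_{2t})\,(\kappa_{2t}*u),$$

and use $|\partial^\gamma\chi_t|\lesssim t^{-|\gamma|}$.

Since $\kappa$ is smooth and even, $|\hat\kappa(\xi)-\hat\kappa(2\xi)|\lesssim\min\{|\xi|^2,|\xi|^{-d-2}\}$. Up to a constant, the first terms therefore contribute at most

$$\int|\xi|^2|\hat u(\xi)|^2\sum_t\min\{t|\xi|,(t|\xi|)^{-1}\}^2\,d\xi\lesssim\|\nabla u\|^2 .$$

The second term depends only on the values of $u$ where $\delta\le12t$. By Young's and Hardy's inequalities, these terms contribute at most a constant times

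$$\sum_tt^{-2}\int_{\delta\le12t}u^2\lesssim\int_\Omega\frac{u^2}{\delta^2}\lesssim\|\nabla u\|^2.\qquad∎$$

We now interpolate $F_t$ on level $j$, but only where that level resolves the scale $t$. Call an interior one-dimensional level-$j$ node *fine* if $h^+\le t/\Gamma$. Call a node of $\Omega$ fine if all its coordinates are fine. Define

$$F_{j,t}=\sum_{z\text{ fine}}F_t(z)\varphi_z\in V_j,\qquad 
\theta_{j,t}(x)=\begin{cases}H_j(x)/t,&\text{if }H_j(x)\le t\text{ and }\delta(x)\ge2t,\\0,&\text{otherwise.}\end{cases}$$

**Lemma 11 (Truncated interpolation).** We have $F_{1,t}=0$, and the following bounds hold almost everywhere.

(a) $|F_t-F_{j,t}|\lesssim\min\{H_j,t\}^2\,G_t/t$ and $|\nabla(F_t-F_{j,t})|\lesssim\min\{H_j,t\}\,G_t/t$.

(b) For $j\ge2$, the difference $v=F_{j,t}-F_{j-1,t}$ satisfies $(\sigma^{1/2}+H_j^{-1})|v|+|\nabla v|\lesssim\theta_{j,t}G_t$.

(c) For each interior level-$j$ node $z$, we have $H_z\,|a(\varphi_z,F_{j,t})|\lesssim\mu_z\,\theta_{j,t}G_t$ on $\operatorname{supp}\varphi_z$.

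*Proof.* In direction $k$, let $\zeta_k$ equal one at the fine nodes and zero at the other level-$j$ nodes. On each step, let it be constant or a rescaled copy of a fixed smooth transition function that is flat at both ends. We claim that

$$\text{if a step }I\text{ meets }\{\delta\ge4t\}\text{ and }\zeta_k\not\equiv1\text{ on }I,\text{ then }|I|\ge t/\Gamma^2. \tag{A4}$$

This is clear if $|I|>t/\Gamma$. Otherwise $I$ has an endpoint that is not fine, and there $\delta\ge3t$. The other step at that endpoint is longer than $t/\Gamma$, so (A1) gives (A4).

Put $\tilde F(x)=F_t(x)\prod_k\zeta_k(x_k)$. Then $F_{j,t}$ is the nodal interpolant of $\tilde F$. By (A4),

$$t^{-1}|\tilde F(y)|+|\nabla\tilde F(y)|+t|\nabla^2\tilde F(y)|\lesssim G_t(x)\qquad\text{for }|y-x|_\infty\le2t. \tag{A5}$$

Call a closed cell *active* if it meets $\operatorname{supp}F_t$ and all its sides are at most $t/\Gamma$. Both $\tilde F$ and $F_{j,t}$ vanish on all other cells. On an active cell $\delta\ge3t$, so no level-one cell is active and $F_{1,t}=0$. By (A1), any side $I$ of an active cell and any step $I'$ adjacent to it satisfy

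$$|I|/\Gamma\le|I'|\le\Gamma|I|\le t. \tag{A6}$$

(a) On an active cell, the interpolation error $\tilde F-F_{j,t}$ is bounded by $CH_j^2\sup|\nabla^2\tilde F|$, and its gradient by $CH_j\sup|\nabla^2\tilde F|$. The constant does not depend on the aspect ratio, since $\partial_kF_{j,t}$ is an average of $\partial_k\tilde F$ over edges of the cell.

The remaining part $F_t-\tilde F$ vanishes on a cell unless the cell meets $\operatorname{supp}F_t$ and some $\zeta_k\not\equiv1$ on it. In that case $H_j\ge t/\Gamma^2$ by (A4), and the bounds $|F_t-\tilde F|\lesssim tG_t$ and $|\nabla(F_t-\tilde F)|\lesssim G_t$ suffice.

(b) The difference vanishes outside the active cells of levels $j$ and $j-1$. On these cells $\theta_{j,t}=H_j/t$ and $\sigma^{1/2}\le1/t\le1/H_j$. Applying (A1) to the two halves of each level-$(j-1)$ side also gives $H_{j-1}\le(1+\Gamma)H_j$. Now use (a) on both levels.

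(c) We may assume that $z$ is a vertex of an active cell. By (A6), on $\operatorname{supp}\varphi_z$ all sides are at most $t$, $\delta\ge2t$, and $H_z\le\Gamma H_j$. Fix $x$ in this support and put $G=G_t(x)$ and $v=F_{j,t}$. It remains to show that

$$|a(\varphi_z,v)|\lesssim\mu_zG/t .$$

The derivatives of $v$ are convex combinations of difference quotients of $\tilde F$. Hence (A5) gives, on $\operatorname{supp}\varphi_z$,

$$|v|\lesssim tG,\qquad|\partial_lv|\lesssim G,\qquad|\partial_k\partial_lv|\lesssim G/t\quad(k\ne l).$$

The jump of $\partial_kv$ across $\{x_k=z_k\}$ is a convex combination of line integrals $\int\varphi_{z_k}\partial_k^2\tilde F\,dx_k$, so it is $\lesssim\mu_kG/t$.

The reaction term is $\lesssim\sigma tG\mu_z\le\mu_zG/t$. In each diffusion term $\int\alpha_{kl}\,\partial_k\varphi_z\,\partial_lv$ we integrate by parts in $x_k$. By (2), $|\partial_k\alpha_{kl}|\le\beta/t$ on the support, so the volume terms are $\lesssim\mu_zG/t$. A jump term occurs only for $k=l$, and it is $\lesssim(\mu_z/\mu_k)\,\mu_kG/t$. ∎

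**Lemma 12 (Multilevel splitting).** Every $u\in V_J$ can be written as $u=w+U_J$, with $w\in V_J$, $U_j\in V_j$ and $U_0=U_1=0$, so that

$$\|w\|_a^2+|w|_J^2+\sum_{j=1}^J\Big(\|U_j-U_{j-1}\|_a^2+|U_j-U_{j-1}|_j^2+R_j^2\Big)\lesssim\|u\|_a^2,$$

where the numbers $R_j$ satisfy $|a(v,U_j)|\le R_j|v|_j$ for all $v\in V_j$.

*Proof.* Set $U_j=\sum_tF_{j,t}$, which is a finite sum, and $R_j^2=\sum_zH_z^2\,a(\varphi_z,U_j)^2/\mu_z$. By Cauchy–Schwarz,

$$|a(v,U_j)|\le R_j\Big(\sum_z\mu_zH_z^{-2}v(z)^2\Big)^{1/2}\le R_j|v|_j\qquad(v\in V_j). \tag{A7}$$

Since $t$ is dyadic, $\sum_t\theta_{j,t}\le2$. Suppose $\theta_{j,t}(x)\ne0$. Each side $I$ of the level-$j$ cell at $x$ has endpoints with $\delta\ge t\ge|I|$. By (A1) its neighbours have length at least $|I|/\Gamma$, so $H_{j-1}(x)\ge(1+1/\Gamma)H_j(x)$. It follows that $\sum_j\theta_{j,t}\le1+\Gamma$.

The functions $g_j=\sum_t\theta_{j,t}G_t$ therefore satisfy

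$$\sum_j\|g_j\|^2\le2\int\sum_{j,t}\theta_{j,t}G_t^2\le2(1+\Gamma)\sum_t\|G_t\|^2\lesssim\|u\|_a^2 .$$

Lemmas 11(b) and 9(c) give $\|U_j-U_{j-1}\|_a+|U_j-U_{j-1}|_j\lesssim\|g_j\|$. Lemma 11(c) gives $H_z|a(\varphi_z,U_j)|/\mu_z\lesssim g_j$ on $\operatorname{supp}\varphi_z$. We square this, integrate against $\varphi_z$ and sum over $z$, obtaining $R_j\lesssim\|g_j\|$.

It remains to bound $w=u-U_J=\sum_t(F_t-F_{J,t})$. By Lemma 11(a),

$$|w|/H_J\lesssim\sum_t\min\{H_J/t,\,t/H_J\}\,G_t\lesssim\Big(\sum_tG_t^2\Big)^{1/2},$$

so $\|w/H_J\|\lesssim\|u\|_a$. Then (A7) and (A2) give

$$\|U_J\|_a^2=a(u,U_J)-a(w,U_J)\lesssim\|u\|_a\|U_J\|_a+\|u\|_a^2 .$$

Hence $\|U_J\|_a\lesssim\|u\|_a$ and $\|w\|_a\lesssim\|u\|_a$. Finally, Lemma 9(c) bounds $|w|_J$. ∎

### A.3 Main results

We prove Theorem 3 in a form that allows inexact slab solves.

**Theorem 3 (restated and extended).** Suppose each $P_W$ is replaced by an $a$-self-adjoint operator $T_W$ with $\omega P_W\le T_W\le P_W$, where $0<\omega\le1$. Then $\rho\le1-c\,\omega\,\Gamma^{-p}$.

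*Proof.* List the slabs of all levels as $W_1,W_2,\dots$ in the order in which $S$ visits them, finest level first. For $u\in V_J$ set $e_0=u$, $r_i=T_ie_{i-1}$ and $e_i=e_{i-1}-r_i$. The assumption implies $r_i\in W_i$ and $T_i^2\le T_i$. Thus

$$\Delta:=\|u\|_a^2-\|Su\|_a^2=\sum_i\big(2a(T_ie_{i-1},e_{i-1})-\|r_i\|_a^2\big)\ge\sum_ia(T_ie_{i-1},e_{i-1}).$$

In particular, $\sum_i\|r_i\|_a^2\le\Delta$ and $\sum_i\|P_ie_{i-1}\|_a^2\le\Delta/\omega$.

Take the splitting of Lemma 12. Apply Lemma 9(b) to $U_j-U_{j-1}$ for $j<J$, and to $w+U_J-U_{J-1}$ on level $J$. This gives $u=\sum_iv_i$ with $v_i\in W_i$ and $\sum_i\|v_i\|_a^2\lesssim\|u\|_a^2$. Since $u=e_{i-1}+\sum_{l<i}r_l$,

$$\|u\|_a^2=\sum_ia(e_{i-1},v_i)+\sum_{l<i}a(r_l,v_i).$$

The first sum is $\lesssim(\Delta/\omega)^{1/2}\|u\|_a$.

In the second sum, consider the pairs on a common level. At most $2d$ slabs of that level are nonzero on any of its cells. Cellwise Cauchy–Schwarz bounds the contribution of all such pairs by

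$$2d\Big(\sum_l\|r_l\|_a^2\Big)^{1/2}\Big(\sum_i\|v_i\|_a^2\Big)^{1/2}\lesssim\Delta^{1/2}\|u\|_a .$$

The remaining pairs add up to $\sum_ja(r^{(j)},U_{j-1})$, where $r^{(j)}$ is the sum of the level-$j$ corrections. Bounded overlap and Lemma 9(a) give $\sum_j\big(\|r^{(j)}\|_a^2+|r^{(j)}|_j^2\big)\lesssim\Delta$. Moreover,

$$|a(r^{(j)},U_{j-1})|\le R_j\,|r^{(j)}|_j+\|r^{(j)}\|_a\,\|U_j-U_{j-1}\|_a .$$

By Lemma 12 these pairs also contribute $\lesssim\Delta^{1/2}\|u\|_a$. Altogether $\omega\|u\|_a^2\lesssim\Delta$, which is the assertion. ∎

*Proof of Corollary 4.* We use induction on $d$. For $d=2$ the slab problems are tridiagonal, and Theorem 3 applies.

For $d\ge3$, the functions in a level-$j$ slab have the form $\varphi(x_k)g$. On these functions, the form with $\alpha=I$, $\alpha_0=1$ equals $\|\varphi\|^2$ times the $(d-1)$-dimensional form with reaction coefficient $\sigma+\|\varphi'\|^2/\|\varphi\|^2$. The level-$j$ meshes have stretching constant at most $\Gamma$.

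Let $A_0$ be the matrix of this form and $A$ the true slab matrix. One $(d-1)$-dimensional cycle, with factor $\rho'$, defines a symmetric approximate inverse $B$ with $(1-\rho')A_0^{-1}\le B\le A_0^{-1}$. Hence

$$\beta^{-2}(1-\rho')A^{-1}\le\beta^{-1}B\le A^{-1}.$$

The extended theorem with $\omega=\beta^{-2}(1-\rho')$ gives the rate. Level $j$ has fewer than $d2^j$ slabs, each costing $O(2^{j(d-1)})$, so the total cost is $O(n^d)$. ∎

## Appendix B. Derivation of the non-robustness results

### B.1 Auxiliary results

For a linear functional $F$ and a subspace $W$, write $\|F\|_W=\sup_{0\ne v\in W}|F(v)|/\|v\|_a$. The next lemma is a form of a known comparison between multiplicative and additive corrections (compare [19]). We include its proof.

**Lemma 13 (Slow error components).** Let $S=(I-P_N)\cdots(I-P_1)$, where $P_i$ is the $a$-orthogonal projection onto $W_i\subset V_J$ and repetitions are allowed. For every nonzero linear functional $F$ on $V_J$,

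$$1-\|S\|_a^2\le\frac{4\sum_i\|F\|_{W_i}^2}{\|F\|_{V_J}^2}.$$

If $W_i\subset V$ for all $i>N'$, the terms with $i>N'$ may be replaced by the single term $\|F\|_V^2$.

*Proof.* Choose $u$ with $a(u,\cdot)=F$, so that $\|u\|_a=\|F\|_{V_J}$. Put $e_0=u$, $r_i=P_ie_{i-1}$ and $e_i=e_{i-1}-r_i$. Then $\|u\|_a^2-\|Su\|_a^2=\sum_i\|r_i\|_a^2$, and

$$\sum_iF(r_i)=\sum_i\|r_i\|_a^2+\sum_{l<i}a(r_l,r_i)=\tfrac12\sum_i\|r_i\|_a^2+\tfrac12\Big\|\sum_ir_i\Big\|_a^2 .$$

Cauchy–Schwarz on the left gives $\sum_i\|r_i\|_a^2\le4\sum_i\|F\|_{W_i}^2$.

For the last statement, $Su-e_{N'}\in V$ implies $\|Su\|_a\ge\|(I-P_V)e_{N'}\|_a$. Apply the preceding estimate to the sequence $W_1,\dots,W_{N'},V$. ∎

The second lemma shows that severe stretching on a coarse level is still visible on finer levels.

**Lemma 14 (Propagation of stretching).** For $2\le j\le J$, we have $1+\Gamma_{j-1}\le(1+\Gamma_j)^2$.

*Proof.* Put $\gamma=\Gamma_j$. Let $z$ be an interior node of level $j-1$ whose shorter step has length $r$. It suffices to show that if $\delta(z)>(\gamma+\gamma^2)r$, then the longer step has length at most $(\gamma+\gamma^2)r$.

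That step consists of two level-$j$ steps, of lengths $h_1$ (next to $z$) and $h_2$, meeting at $z'$. From $\min\{h_1,\delta(z)\}\le\gamma r$ we get $h_1\le\gamma r$, and so $\delta(z')>\gamma^2r$. From $\min\{h_2,\delta(z')\}\le\gamma h_1$ we then get $h_2\le\gamma^2r$. ∎

### B.2 Main results

*Proof of Theorem 5.* Put $\gamma=\Gamma_j(X)$. The bound is trivial if $\gamma<4$, so assume $\gamma\ge4$. Let $z$ be a node attaining $\gamma$. Denote its shorter step by $I_j$, with length $r$, and its longer step by $I'$. Then $|I'|\ge\gamma r$ and $\delta(z)\ge\gamma r$. Set

$$\lambda=\gamma^{1/2}r,\qquad\epsilon=\lambda^{-2}.$$

For $i>j$, let $I_i$ be the shorter of the two level-$i$ steps in $I_{i-1}$, so that $|I_i|\le2^{j-i}r$. Let $x_*$ be an endpoint of $I_J$, and define

$$F(v)=\int_0^1v(x_*,y)\,dy .$$

*The full space.* We have $\delta(x_*)\ge(\gamma-1)r\ge\lambda$, and both finest steps at $x_*$ have length at most $qr$. By $q$-smoothness, on each side of $x_*$ the first node at distance at least $\lambda$ lies within distance $(1+q)\lambda$. Let $\psi$ be the hat function with peak $x_*$ and these two nodes as ends. The function $v=\psi(x)(1-|2y-1|)$ has $F(v)=\frac12$ and

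$$\|v\|_a^2\le\frac{2}{3\lambda}+\frac{8(1+q)}{3\lambda}\le\frac{6q}{\lambda}.$$

Hence $\|F\|_{V_J}^2\ge\lambda/(24q)$.

*Levels up to $j$.* All these slabs lie in $V_j$. For $v\in V_j$, (A3) gives

$$v(x_*,y)^2\le\frac8{\gamma r}\int_{I'}v^2\,dx+2r\int_{I_j}v_x^2\,dx .$$

Integrate in $y$ and use $\|v\|^2\le\pi^{-2}\|v_y\|^2=\pi^{-2}\gamma r^2\epsilon\|v_y\|^2$. This yields $\|F\|_{V_j}^2\le2r$.

*Lines in the $y$-direction on levels $i>j$.* The functional vanishes on all of these except the lines through the endpoints of $I_i$. For $v=\varphi(x)g(y)$ on such a line, $F(v)^2\le\|g\|^2\le|I_i|\,\|v\|_a^2$. One sweep on each level therefore contributes at most $2\sum_{i>j}|I_i|\le2r$.

*Lines in the $x$-direction on levels $i>j$.* Put $h=2^{-i}$. For $v=g(x)\varphi(y)$ we have $F(v)=hg(x_*)$ and

$$\|v\|_a^2=\frac{2h}3\|g'\|^2+\frac{2}{h\lambda^2}\|g\|^2\ge\frac2\lambda\|g\|\,\|g'\|\ge\frac2\lambda\,g(x_*)^2,$$

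because $g$ vanishes at both ends of its interval. Each of the fewer than $1/h$ lines contributes at most $h^2\lambda/2$. The total over $i>j$ is at most $2^{-j}\lambda/2$.

Lemma 13 now gives

$$1-\rho\le\frac{96q}{\lambda}\Big(2r+2sr+\tfrac12s2^{-j}\lambda\Big)\le400\,sq\,\big(\gamma^{-1/2}+2^{-j}\big).\qquad∎$$

*Proof of Corollary 6.* Statement 1 implies statement 2 by Theorem 3, and statement 3 is a special case of statement 2.

Assume statement 3, say with $1-\rho\ge1/K$, and put $B=800qK$. Theorem 5 gives $\Gamma_j(X)\le B^2$ whenever $2^j\ge B$. Also $\Gamma_J(X)\le q\le B^2$.

Let $j_1$ be the smallest level with $2^{j_1}\ge B$, or $J$ if there is none. Then $2^{j_1}\le2B$, and $\Gamma_j\le B^2$ for all $j\ge j_1$. Applying Lemma 14 at most $j_1-1$ times gives

$$\log\big(1+\Gamma(X)\big)\le B\log(1+B^2).$$

This bound does not depend on $X$, which proves statement 1. ∎

*Proof of Theorem 7.* Let $z=x_{n/2}$ be the transition point, and put $F(v)=v(z,z)$. On level $j$ the steps below and above $z$ have lengths $kh$ and $kmh$, where $k=2^{J-j}$.

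The functional vanishes on a horizontal strip unless the strip contains the line $y=z$. If it does, any $v$ in the strip vanishes at $(z,z-ikh)$ for some $1\le i\le\ell$. Since $v_y(\cdot,y)$ is linear on $(z,z+kmh)$, (A3) gives

$$F(v)^2\le\ell kh\int_0^1v_y(z,y)^2\,dy\le\frac{4\ell}{m}\|v_y\|^2 .$$

Vertical strips are treated in the same way. Each sweep contains at most $2\ell$ strips on which $F$ is nonzero, so the sum in Lemma 13 is at most $8Js\ell^2/m$.

To bound $\|F\|_{V_J}$ from below, let $M=\lfloor\log_2(n/m)\rfloor$. Since $n\ge m^2\ge4$, we have $M\ge\lfloor J/2\rfloor\ge J/3$. For $0\le i<M$ put $b_i=2^imh$. The points $z\pm b_i$ are nodes, so the hat function $\psi_i$ with peak $z$ and half-width $b_i$ is piecewise linear on $X$. Set

$$v=\sum_{i<M}\psi_i(x)\psi_i(y)\in V_J,\qquad\text{so that }F(v)=M.$$

Let $Q_i$ be the square with centre $(z,z)$ and half-width $b_i$, and let $Q_{-1}=\emptyset$. On $Q_i\setminus Q_{i-1}$ we have $|\nabla v|\le2\sqrt2/b_i$. Thus $\|v\|_a^2\le32M$, and

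$$\|F\|_{V_J}^2\ge M/32\ge J/96 .$$

The factor $J$ cancels in Lemma 13, leaving $1-\rho\le Cs\ell^2/m$. ∎
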